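\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\head}[1]{\vskip.1in\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf Asymptotic equivalence of functional data and\\[3pt] high-dimensional Gaussian vectors}

\vskip.1in {\bf Running Title:} Equivalence for functional data
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that $n$ independent Gaussian curves with covariance $C$ are each measured at $m$ random time points, with noise of variance $\sigma^2$. We ask when these data carry the same information as $n$ Gaussian vectors with covariance $C+(\sigma^2/m)I$. Paul and Peng (2009) conjectured such an equivalence for dense measurements. We prove it in the sense of Le Cam, and determine exactly how many measurements it requires. For processes of mean-square smoothness $\beta\ge3$, with no assumption on rank or eigenvalue gaps, the Le Cam distance tends to zero if and only if $m/n^{3/(8\beta-2)}\to\infty$. For kernels of fixed rank it tends to zero if and only if $m/n^{1/(4\beta+1)}\to\infty$. Both thresholds lie below the familiar boundary $n^{1/(2\beta)}$ between sparse and dense designs. They have opposite causes: below the first the functional data contain information that the vectors lack, and below the second the reverse holds. The proofs rest on a two-sided bound for the Fisher information of a curve, and on a local Gaussian approximation obtained by stopping a diffusion.
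\end{abstract}

\section{Introduction}

In functional data analysis the sample curves are seldom seen. What is recorded is a finite number of noisy values of each curve, often at irregular times, and the covariance kernel has to be recovered by pooling these values across subjects. The standard approaches either smooth the empirical covariances (Yao, M\"uller and Wang, 2005; Hall, M\"uller and Wang, 2006) or maximize a reduced-rank likelihood (James, Hastie and Sugar, 2000). The multivariate counterpart is principal component analysis of i.i.d.\ Gaussian vectors whose covariance is a signal plus a multiple of the identity. That model has no design, is rotation invariant, and has the sample covariance matrix as a sufficient statistic. It is far easier to analyze.

Paul and Peng (2009) studied restricted maximum likelihood (REML) estimators in both problems. Their bounds for densely measured curves coincide with their bounds for Gaussian vectors if the number $m$ of measurements per curve is read as a signal strength. This led them to conjecture that the two problems are asymptotically equivalent. We take the conjecture in the sense of Le Cam (1986), which requires that all decision problems with bounded loss have asymptotically the same attainable risks in the two models.

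Later work has concentrated on rates for particular losses. Cai and Yuan (2010, 2011) and Zhang and Wang (2016) described the transition from sparse to dense designs, which for smoothness $\beta$ occurs at $m\asymp n^{1/(2\beta)}$. He, Huang and He (2024) obtained optimal rates for penalized spline estimators. Zhou, Wei and Yao (2025) treated eigenfunctions of growing index, and Yan and Yao (2026) have obtained minimax rates for these and for the kernel. Agreement of rates does not imply equivalence, which also governs exact constants, powers of tests and coverage probabilities.

Equivalence with white noise is known for regression with random design (Brown, Cai, Low and Zhang, 2002; Rei\ss, 2008) and for functional linear regression with fully observed curves (Meister, 2011). Among covariance problems, it is known for stationary series (Golubev, Nussbaum and Zhou, 2010) and for noisy high-frequency data (Rei\ss, 2011; Holtz, 2018). Closest in scope is the scheme of Butucea, Meister and Rohde (2024), which turns a covariance experiment with $K$ parameters into a Gaussian mean experiment when $K^{10}\log n/n\to0$. We know of no equivalence theorem for the covariance of discretely observed functional data. Applying the regression results curve by curve would accumulate $n$ errors, whereas in the range of interest $m$ is only a small power of $n$.

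This paper makes three contributions. First, we prove the conjecture for smooth kernels of arbitrary rank, under a condition on $m$ that is necessary and sufficient (Theorem 1). Secondly, we find the necessary and sufficient condition for the fixed-rank model behind the REML estimator (Theorem 2). With four derivatives, as assumed by Paul and Peng, the conditions are $m\gg n^{1/10}$ and $m\gg n^{1/17}$, while the dense regime starts at $n^{1/8}$. Thirdly, we give a nonasymptotic local Gaussian approximation that holds for every $m$ (Theorem 3).

Several tools are borrowed. Localization by sample splitting follows Nussbaum (1996). The level-by-level rotation in Section 4.2 is in the spirit of Rei\ss\ (2008). The representation of a law by a drift goes back to F\"ollmer (1985), and stopping when the observed information reaches a given level is classical in sequential estimation (Liptser and Shiryaev, 2001, Chapter 17).

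Section 2 describes the functional data model. Section 3 introduces the Gaussian vectors and states the theorems, which are proved in Sections 4--6. Section 7 lists what remains open. Supporting calculations are in the appendices.

\section{Functional data}

\subsection{Model}

In the experiment $\cE_n$ we observe the pairs $(T_{ij},Y_{ij})$, where
\[
Y_{ij}=X_i(T_{ij})+\sigma\varepsilon_{ij},\qquad i\le n,\ j\le m .
\]
The $X_i$ are i.i.d.\ centered Gaussian processes on $[0,1]$ with unknown kernel $C$, and the $\varepsilon_{ij}$ are i.i.d.\ $N(0,1)$. Curves, errors and design points are independent. The value $\sigma>0$ is fixed and known, and $m=m_n$ is any sequence of positive integers. We use the following conditions.
\begin{itemize}
\item[{\bf B}] The $T_{ij}$ are i.i.d.\ with a known density $g$ that is bounded away from $0$ and $\infty$. We write $L^2$ for $L^2(g(t)dt)$ and $\|\cdot\|_2$ for its norm.
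\item[{\bf A1}] $C(s,t)=\langle f(s),f(t)\rangle$ for a map $f:[0,1]\to\ell^2$ with $p=\lceil\beta\rceil-1$ derivatives, such that $|f^{(k)}(t)|\le c_*$ for $k\le p$ and $|f^{(p)}(s)-f^{(p)}(t)|\le c_*|s-t|^{\beta-p}$.
\item[{\bf A2}] As an operator on $L^2$, $C$ has rank $r$, and its $r$-th eigenvalue is at least $\kappa>0$.
\end{itemize}
Condition {\bf B} is in force throughout. Condition {\bf A1} says that $X_i$ is $\beta$-H\"older in mean square. Let $\cC_\beta$ be the class of kernels satisfying {\bf A1}, and $\cC_{\beta,r}$ the class satisfying {\bf A1}--{\bf A2}. The numbers $\beta,c_*,r,\kappa$ are fixed. Neither class requires distinct eigenvalues.

\subsection{Comparison of experiments}

For experiments $\cE=(P_C)$ and $\cG=(Q_C)$ with the same parameter set, the deficiency and the Le Cam distance are
\[
\delta(\cE,\cG)=\inf_K\sup_C\|KP_C-Q_C\|_{TV},\qquad \Delta(\cE,\cG)=\max\{\delta(\cE,\cG),\delta(\cG,\cE)\},
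\]
where $K$ ranges over Markov kernels. Thus $\delta(\cE,\cG)$ is small when $\cG$ can be simulated from $\cE$.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\preceq$ for the positive semidefinite order. The letter $c$ denotes positive constants, possibly different at each occurrence, that depend only on the fixed quantities above.

\section{High-dimensional vector}

\subsection{Model}

Let $(e_k)$ be any orthonormal basis of $L^2$. In the experiment $\cG_n$ we observe
\[
Z_{ik}=\langle X_i,e_k\rangle+\sigma m^{-1/2}\varepsilon'_{ik},\qquad i\le n,\ k\ge1,
\]
with i.i.d.\ standard normal $\varepsilon'_{ik}$ independent of the curves. The $Z_i$ are i.i.d.\ Gaussian vectors with covariance $C+(\sigma^2/m)I$. Under {\bf A2}, finitely many coordinates of $\sqrt m Z_i$ form a spiked covariance model. This is the \textit{matrix case} of Paul and Peng (2009), with signal strength $m$.

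\subsection{Asymptotic equivalence}

\head{Theorem 1 (arbitrary rank):} \textit{Let $\beta\ge3$ and let the parameter set be $\cC_\beta$. Then
\[
\Delta(\cE_n,\cG_n)\to0\quad\mbox{if and only if}\quad m/n^{3/(8\beta-2)}\to\infty .
\]
If $m=O(n^{3/(8\beta-2)})$, then $\liminf\delta(\cG_n,\cE_n)>0$.}

\head{Theorem 2 (fixed rank):} \textit{Let $\beta\ge3$ and let the parameter set be $\cC_{\beta,r}$, with $c_*$ larger than a constant depending on $\beta,r,\kappa,\sigma$ and $g$. Then
\[
\Delta(\cE_n,\cG_n)\to0\quad\mbox{if and only if}\quad m/n^{1/(4\beta+1)}\to\infty .
\]
If $m=O(n^{1/(4\beta+1)})$, then $\liminf\delta(\cE_n,\cG_n)>0$.}

\vskip.1in\noindent The lower bound on $c_*$ is used only for necessity. The theorems and the reduction in Section 4.1 have the following consequence.

\head{Corollary 1:} \textit{Above the threshold of Theorem 1 or 2, every procedure in one experiment has a randomized counterpart in the other whose risk differs by $o(1)$, uniformly over the class and over all losses with values in $[0,1]$. This remains true if $Z_i$ is reduced to its $M\asymp\{nm\log(nm)\}^{1/(2\beta)}$ coordinates in the basis of Section 4.1.}

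\head{Remark 1:} The two thresholds reflect different effects, both computed exactly below. At fixed rank, each curve spends some of its measurements on its own scores. This costs a fraction of order $1/m$ of the information on each of about $(nm)^{1/(2\beta+1)}$ parameters. At arbitrary rank, chance clusters of design points give extra information about the diagonal $C(t,t)$, and this is the binding effect.

\head{Remark 2:} Randomness of the design matters. On the common grid $\{j/m\}$, consider the rank-one kernels generated by $f=a$ and $f=a+\eta$. Here $a$ is a positive constant, and $\eta$ is a sum of bumps vanishing on the grid, with mean zero and $\|\eta\|_2\asymp m^{-\beta}$. The two kernels give identical functional data. The Gaussian vectors distinguish them with nontrivial power unless $m/n^{1/(2\beta-1)}\to\infty$.

\subsection{Local Gaussian representation}

From now on $\sigma=1$, which is achieved by rescaling. Let $\phi=(\phi_1,\ldots,\phi_M)^T$ be orthonormal in $L^2$, with $\sup_t|\phi(t)|^2\le c_\phi M$. Consider kernels $\phi(s)^TC\phi(t)$, where $C\succeq0$ is an $M\times M$ matrix. Only the $M$ coordinates of $Z_i$ along $\phi$ are then informative, and their covariance is $\Gamma_C=C+m^{-1}I$. Fix a center $C_0\succeq0$, write $\Gamma_0=\Gamma_{C_0}$, and put
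\begin{equation}\label{local}
H=C-C_0,\qquad h=\Gamma_0^{-1/2}H\Gamma_0^{-1/2},\qquad \theta=\sqrt{n/2}\;h .
\end{equation}
These lie in the space $\mathbb S$ of symmetric $M\times M$ matrices, which carries the Frobenius inner product. With $\Phi_i=[\phi(T_{i1}):\cdots:\phi(T_{im})]$, define
\[
R_i=m^{-1}\Phi_i\Phi_i^T,\quad \Sigma_i=I_m+\Phi_i^TC_0\Phi_i,\quad B_i=\Sigma_i^{-1/2}\Phi_i^T\Gamma_0^{1/2},\quad A_i=B_i^TB_i .
\]
We drop the index $i$ for a generic curve. Given the design,
\begin{equation}\label{white}
\Sigma_i^{-1/2}Y_i\sim N(0,I+B_ihB_i^T),\qquad\mbox{while}\qquad \Gamma_0^{-1/2}Z_i\sim N(0,I+h).
\end{equation}
The Fisher information for $\theta$ at $0$ is therefore the identity operator $\Id$ in $\cG_n$. In $\cE_n$ it is the operator $\cI$ on $\mathbb S$ defined by
\[
\langle x,\cI x\rangle=\E\tr(AxAx).
\]
For $\cJ\succeq0$, let $\cN(\cJ)$ be the Gaussian shift experiment $\{N(\cJ\theta,\cJ)\}$.

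\head{Theorem 3 (local representation):} \textit{Let $n\ge3$, $m\ge1$ and $D\ge1$. On any set of matrices $C\succeq0$ with $\|\theta\|_F^2\le D$,
\[
\Delta(\cE_n,\cN(\cI))+\Delta(\cG_n,\cN(\Id))\le c\,\omega^{1/6},\qquad \omega=\Big(1+\frac Mm\Big)^4\frac{D^2(D+M)(\log n)^6}{n},
\]
where $c$ depends only on $c_\phi$.}

\vskip.1in\noindent To compare $\cI$ with $\Id$, write $\dg(x)$ for the function $t\mapsto\phi(t)^Tx\phi(t)$, and set
\[
Q=(I+mC_0)^{-1},\quad P=I-Q,\quad \rho=\sup_t\phi(t)^TP\phi(t),\quad Gx=m^{-1/2}\dg(Q^{1/2}xQ^{1/2}).
\]
Then $G$ maps $\mathbb S$ into a finite-dimensional subspace of $L^2$. The number $\rho$ acts as the effective rank of a curve.

\head{Proposition 1:} \textit{If $8\rho\le m$, then}
\[
(1-\epsilon)\Id\preceq\cI\preceq\Id+G^*G,\qquad \epsilon=\frac{13+4\rho}{m}+c_\phi^2M^3e^{-m/(8+8\rho)} .
\]
The proof is in Appendix B. If $\epsilon\le1$, the proposition and {\bf G1}--{\bf G2} of Appendix D give
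\begin{equation}\label{sandwich}
\Delta(\cN(\cI),\cN(\Id))\le\epsilon\sup\|\theta\|_F+\Delta(\cN(\Id),\cN(\Id+G^*G)).
\end{equation}

\section{Proof of Theorem 1}

We reduce both experiments to finite dimension and localize them. For $m\le n^{3/5}$ we compare the Gaussian shifts of Theorem 3. For larger $m$ we compare the curves one at a time. By passing to subsequences, we may treat the ranges of $m$ separately.

\subsection{Finite dimension and localization}

Put $\ell=\log(nm)$. Let $J$ and $j_0$ be the smallest integers with $2^{2\beta J}\ge nm\ell$ and $2^{2\beta j_0}\ge m$. Let $V_j$ consist of the functions that are polynomials of degree at most $p$ on each of the $2^j$ dyadic intervals. Take for $\phi$ an orthonormal basis of $V_J$, so that $M=(p+1)2^J$. The orthogonal projection onto $V_j$ is denoted by $\Pi_j$, and is also viewed as an $M\times M$ matrix. We write
\[
\Pi_j^\perp=I_M-\Pi_j,\qquad \Psi_{j_0}=\Pi_{j_0},\qquad \Psi_j=\Pi_j-\Pi_{j-1}\quad(j_0<j\le J).
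\]
The properties {\bf S1}--{\bf S3} of this basis are given in Appendix A.

Replace each $X_i$ by $\Pi_JX_i$. Conditioning on the curves shows that, in either experiment, the Kullback--Leibler divergence between the two resulting laws is at most $\frac{nm}2\E\|X_1-\Pi_JX_1\|_2^2\le c/\ell\to0$. So we may identify $C$ with its $M\times M$ matrix and use the notation of Section 3.3.

For dominated experiments on Polish spaces, the deficiency is the supremum of its values over finite parameter subsets (Le Cam, 1986, Chapter 2). We therefore work with a finite set $\Theta\subset\cC_\beta$. No bound will depend on $\Theta$. Define
\[
D_0=(nm^2)^{1/(2\beta+1)},\qquad D_1=(nm)^{1/(2\beta+1)},\qquad \nu(H)=\sum_{j,k>j_0}2^{(j\wedge k)/2}\|\dg(\Psi_jH\Psi_k)\|_2 .
\]

\head{Proposition 2:} \textit{Let $2\le m\le n^{5/2}$, and fix $u\ge1$ and an integer $j_1\ge0$. For large $n$, any $\lfloor n/2\rfloor$ observations of either experiment yield a $\Theta$-valued estimator $C_0$ with the following property. Under each $C\in\Theta$, with probability at least $1-c/u$, the quantities in \eqref{local} satisfy
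\begin{equation}\label{pilot}
\|\theta\|_F^2\le cu^2D_0\ell,\qquad \sqrt n\,\nu(H)\le \frac{2uD_0^{3/4}}{m},\qquad \|\Gamma_0^{-1/2}H\Pi_{j_1}\|_F\le cu\sqrt{\frac{D_1}{n}} .
\end{equation}
Here $c$ may depend on $j_1$.}

\vskip.1in\noindent The proof is in Appendix C. The third bound is needed only for Theorem 2. Let $\Theta(C_0)$ be the set of $C\in\Theta$ satisfying \eqref{pilot}. When $m\le n^{5/2}$, it suffices to prove the following.
\begin{quote}
$(*)$ For each fixed $u$, the distance between the two experiments restricted to $\Theta(C_0)$ tends to zero, uniformly in $C_0$ and $\Theta$, for sample sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.
\end{quote}
Indeed, split the sample into halves, and write $\cE_n=\cE'\otimes\cE''$ and $\cG_n=\cG'\otimes\cG''$. Compute $C_0$ from $\cE'$, and apply the Markov kernels for $\Theta(C_0)$ to the second half. This gives $\Delta(\cE'\otimes\cE'',\cE'\otimes\cG'')\le c/u+o(1)$. Computing $C_0$ from $\cG''$ gives the same bound for $\Delta(\cE'\otimes\cG'',\cG'\otimes\cG'')$. Now let $u\to\infty$.

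Halving the sample size affects only constants, so we verify $(*)$ with sample size $n$.

\subsection{The range $m\le n^{3/5}$}

Write $m=n^\mu$, and suppose that $1/(4\beta+1)\le\mu\le3/5$. This covers the hypotheses of both Theorems 1 and 2. Apply Theorem 3 with $D=cu^2D_0\ell$. Up to logarithmic factors, $\omega$ is of order $n^{e(\mu)-1}$, where
\[
e(\mu)=4\Big(\frac{1+\mu}{2\beta}-\mu\Big)_++\frac{2(1+2\mu)}{2\beta+1}+\max\Big\{\frac{1+2\mu}{2\beta+1},\frac{1+\mu}{2\beta}\Big\}.
\]
This function is convex in $\mu$. Its values at the two endpoints decrease with $\beta$, and for $\beta=3$ they are $251/273$ and $33/35$. Hence $\omega\to0$, and it remains to bound the right side of \eqref{sandwich}.

Split $\phi$ into $\Pi_{j_0}\phi$ and $\Pi_{j_0}^\perp\phi$. Since $P\preceq I$ and $P\preceq mC_0$, properties {\bf S1}--{\bf S2} give
\[
\rho\le c2^{j_0}+cm2^{-2\beta j_0}\le c2^{j_0}\le cm^{1/6}.
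\]
As $M$ is bounded by a power of $m$, it follows that $\epsilon\le c2^{j_0}/m$ for large $n$.

The term $G\theta$ need not be small. We remove it one resolution level at a time, by means of the next lemma.

\head{Lemma 1:} \textit{Let $G'$ and $G''$ be linear maps from $\mathbb S$ into a Euclidean space. There is an orthogonal map $O$ such that, for all $\theta\in\mathbb S$,}
\[
|O(\theta,G'\theta)-(\theta,G''\theta)|\le\|G''-G'\|\,(|G'\theta|+|G''\theta|).
\]

\noindent{\bf Proof:} Put $K=G''-G'$, $y_t=(G'+tK)\theta$ and $\Xi(x,y)=(-K^*y,Kx)$. The map $\Xi$ is skew-symmetric, and
\[
\frac{d}{dt}\,e^{-t\Xi}(\theta,y_t)=e^{-t\Xi}(K^*y_t,0).
\]
Integrate over $[0,1]$ and take $O=e^{\Xi}$.

\vskip.1in Define the vector functions $v_{j_0-1}=Q^{1/2}\phi$ and $v_j=Q^{-1/2}\Pi_j^\perp\phi$ for $j_0\le j\le J$. Put $G_jx=m^{-1/2}v_j^Txv_j$. Then $G_{j_0-1}=G$ and $G_J=0$. Since $\Gamma_0=m^{-1}Q^{-1}$,
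\begin{equation}\label{Gj}
G_jh=m^{1/2}\dg(\Pi_j^\perp H\Pi_j^\perp),\qquad j\ge j_0 .
\end{equation}
We claim that
\begin{equation}\label{vj}
\Big\|\int v_jv_j^Tg\Big\|\le c\quad(j\ge j_0-1),\qquad \sup_t|v_{j-1}(t)-v_j(t)|^2\le c2^j\quad(j\ge j_0).
\end{equation}
The first norm equals $\|Q\|\le1$ for $j=j_0-1$. Otherwise it equals $\|\Pi_j^\perp(I+mC_0)\Pi_j^\perp\|$, which is bounded by {\bf S2}. For $j>j_0$, {\bf S1}--{\bf S2} give $|v_{j-1}-v_j|^2=\phi^T\Psi_j(I+mC_0)\Psi_j\phi\le c2^j$. For $j=j_0$, we have
\[
v_{j_0-1}-v_{j_0}=Q^{1/2}\Pi_{j_0}\phi-(Q^{-1/2}-Q^{1/2})\Pi_{j_0}^\perp\phi ,\qquad (Q^{-1/2}-Q^{1/2})^2=mC_0P\preceq mC_0,
\]
so {\bf S1}--{\bf S2} apply again. This proves \eqref{vj}.

Since $(G_{j-1}-G_j)x=m^{-1/2}(v_{j-1}-v_j)^Tx(v_{j-1}+v_j)$, we obtain $\|G_{j-1}-G_j\|\le c\sqrt{2^j/m}$. Compose the orthogonal maps of Lemma 1 for $j=j_0,\ldots,J$. The composition does not depend on $\theta$, and it carries $(\theta,G\theta)$ to a point whose distance from $(\theta,0)$ is at most
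\begin{align*}
c\sum_{j=j_0}^J\sqrt{\frac{2^j}m}\,(\|G_{j-1}\theta\|_2+\|G_j\theta\|_2)
&\le\frac{c2^{j_0}}m\|\theta\|_F+c\sum_{j=j_0}^J\sqrt{\frac{2^j}m}\,\|G_j\theta\|_2\\
&\le\frac{c2^{j_0}}m\|\theta\|_F+c\sqrt n\,\nu(H).
\end{align*}
The last step expands \eqref{Gj} into blocks and sums over $j$ first.

The experiment $\cN(\Id+G^*G)$ amounts to observing $(\theta,G\theta)$ in standard Gaussian noise, and this noise is invariant under orthogonal maps. By {\bf G1}, \eqref{sandwich} and \eqref{pilot},
\begin{equation}\label{final}
\Delta(\cN(\cI),\cN(\Id))\le cu\Big(m^{-5/6}\sqrt{D_0\ell}+\frac{D_0^{3/4}}m\Big).
\end{equation}
Now $D_0^{3/4}/m=(n^3/m^{8\beta-2})^{1/(8\beta+4)}$, which tends to zero under the condition of Theorem 1. In particular $D_0\le m^{4/3}$ for large $n$, so the first term is $O(m^{-1/6}\sqrt{\log m})$. This proves $(*)$.

\head{Remark 3:} If $\beta\ge4$, then also $e(0)\le61/72$. In that case Theorem 3 gives a Gaussian shift approximation on the neighborhoods $\Theta(C_0)$ for all $2\le m\le n^{3/5}$, including bounded $m$. Below the thresholds, what fails is the replacement of $\cI$ by $\Id$.

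\subsection{The range $m>n^{3/5}$}

Here $M\le cm^{4/9}\ell^{1/6}$. By {\bf M1} of Appendix D, with probability tending to one,
\begin{equation}\label{gram}
\max_i\|R_i-I\|^2\le cM\ell/m\to0 .
\end{equation}
The law of the design does not depend on $C$. It therefore suffices to bound the distance conditionally on a design satisfying \eqref{gram}.

Suppose first that $m\le n^{5/2}$. By Lemma 2 in Appendix B, $\|A_i-I\|\le2\|R_i-I\|$. In \eqref{white}, the statistic
\[
A_i^{-1/2}B_i^T\Sigma_i^{-1/2}Y_i\sim N(0,I+A_i^{1/2}hA_i^{1/2})
\]
is sufficient. On $\Theta(C_0)$ we have $\|h\|_F\to0$, because $D_0\le n^{6/7}$. By {\bf G1}, the total Kullback--Leibler divergence from $N(0,I+h)^{\otimes n}$ is at most
\[
c\sum_i\|A_i-I\|^2\|h\|_F^2\le cu^2D_0M\ell^2/m .
\]
This tends to zero, since $D_0\le m^{11/21}$ and $11/21+4/9<1$. So $(*)$ holds.

Suppose next that $m>n^{5/2}$. No localization is needed. The least squares estimator $m^{-1}R_i^{-1}\Phi_iY_i\sim N(0,C+m^{-1}R_i^{-1})$ is sufficient. Adding the same independent $N(0,C)$ vector to two random vectors cannot increase their divergence. So the total divergence from $N(0,\Gamma_C)^{\otimes n}$ is at most
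\[
c\sum_i\|R_i-I\|_F^2\le cnM^2\ell/m\le cm^{-2/15}\ell^{4/3}\to0 .
\]
This completes the proof of sufficiency.

\subsection{Necessity}

Suppose that $m^{8\beta-2}=O(n^3)$ along a subsequence. Put $L=\lceil2m^{2/3}\rceil$, and divide $[0,1]$ into $L$ intervals of $g$-mass $1/L$. Let $\phi_k$ be a copy of a fixed smooth bump, rescaled to the interior of the $k$-th interval and normalized in $L^2$. Its derivative of order $j$ is $O(L^{j+1/2})$. By the Cauchy--Schwarz inequality, $\int\phi_k^4g\ge L$. For $z\in\{0,1\}^L$, let
\[
C_z(s,t)=\frac{\alpha}{m\sqrt n}\sum_{k=1}^Lz_k\phi_k(s)\phi_k(t).
\]
The squared H\"older norm of the corresponding map $f$ is at most $c\alpha L^{2\beta+1}/(m\sqrt n)=O(\alpha)$. Hence all $C_z$ belong to $\cC_\beta$ for a small fixed $\alpha\le1/2$.

Apply Theorem 3 with this basis, $C_0=0$ and $M=D=L$. Then $\omega\le cm^2(\log n)^6/n\to0$, and $\theta=a\operatorname{diag}(z)$ with $a=\alpha/\sqrt2$. The matrix $A=R$ is diagonal, and
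\[
\E R_{kk}^2=1+\frac{\int\phi_k^4g-1}{m}\ge1+\gamma,\qquad \gamma=\frac{L-1}m\in[m^{-1/3},2].
\]
Thus $\cI\succeq(1+\gamma)\Id$ on diagonal matrices. In the notation of {\bf G3}, $\cN(\Id)$ is $\mathcal S(a)$, while $\cN(\cI)$ is at least as informative as $\mathcal S(a')$ with $a'=a\sqrt{1+\gamma}\le1$. Since $\sqrt L(a'-a)\ge a\gamma\sqrt L/3\ge a/3$, {\bf G3} shows that $\delta(\cG_n,\cE_n)$ stays away from zero along the subsequence.

\section{Proof of Theorem 2}

\subsection{Sufficiency}

Since $\cC_{\beta,r}\subset\cC_\beta$, Theorem 1 covers $m>n^{3/5}$. For $m\le n^{3/5}$, Section 4.2 shows that $\omega\to0$. So we only need to bound the right side of \eqref{sandwich} on $\Theta(C_0)$, with $\Theta\subset\cC_{\beta,r}$.

Write $C=FF^T$ and $C_0=F_0F_0^T$, where $F$ and $F_0$ are $M\times r$. By {\bf A2} and Appendix A, we can fix $j_1$ so that $F^T\Pi_{j_1}F\succeq(\kappa/2)I_r$ throughout the class. Consequently, for every matrix $K$ with $r$ columns,
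\begin{equation}\label{inj}
\|K\|_F\le c\|KF^T\Pi_{j_1}\|_F ,
\end{equation}
and the same holds with $F_0$ in place of $F$.

Let $U$ be the projection onto the range of $C_0$, and let $U^\perp=I-U$. The nonzero eigenvalues of $C_0$ lie in $[\kappa/2,c]$. Hence $|U\phi|^2\le c\,\phi^TC_0\phi\le c$ and $\|QU\|\le c/m$. As $P\preceq U$, we get $\rho\le c$ and $\epsilon\le c/m$.

Put $\zeta=u\sqrt{D_1/n}$, which tends to zero. The matrix $\Gamma_0^{-1/2}$ equals $\sqrt m\,I$ on the range of $U^\perp$, and its eigenvalues on the range of $U$ are of order one. The last bound in \eqref{pilot} therefore gives
\[
\|UH\Pi_{j_1}\|_F\le c\zeta,\qquad \|U^\perp FF^T\Pi_{j_1}\|_F\le c\zeta/\sqrt m .
\]
By \eqref{inj}, $\|U^\perp F\|_F\le c\zeta/\sqrt m$. Since $U^\perp H=U^\perp FF^T$,
\[
\|U^\perp HU\|_F\le c\zeta/\sqrt m,\qquad \|U^\perp HU^\perp\|_F\le c\zeta^2/m .
\]
It follows that $\|UHU\Pi_{j_1}\|_F\le c\zeta$. The matrix $UHU$ has the form $KF_0^T$, so \eqref{inj} yields $\|UHU\|_F\le c\zeta$. Together these bounds give $\|h\|_F\le c\zeta$, that is, $\|\theta\|_F\le cu\sqrt{D_1}$.

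Next, $Gh=m^{1/2}\dg(QHQ)$, and $Q\phi=U^\perp\phi+w$ with $w=QU\phi$ and $|w|\le c/m$. Therefore
\[
\dg(QHQ)=|F^TU^\perp\phi|^2+2w^TUHU^\perp\phi+w^TUHUw .
\]
The three terms have $L^2$ norms at most $c\sqrt M\zeta^2/m$, $c\zeta m^{-3/2}$ and $c\zeta m^{-2}$. By {\bf G2}, the last term in \eqref{sandwich} is at most $\sup\|G\theta\|_2$. We conclude that
\[
\Delta(\cN(\cI),\cN(\Id))\le cu\frac{\sqrt{D_1}}m+cu^2\Big(\frac{MD_1^2}{nm}\Big)^{1/2}.
\]
The second term tends to zero because $1/(2\beta)+2/(2\beta+1)<1$. The first equals $cu(n/m^{4\beta+1})^{1/(4\beta+2)}$. This proves $(*)$.

\subsection{Necessity}

Suppose that $m^{4\beta+1}=O(n)$ along a subsequence. Divide $[0,1]$ into $L=m^2$ equal intervals, and place $r+1$ rescaled smooth bumps with disjoint supports inside each. Let $\phi_k$ be a combination of the bumps in the $k$-th interval that has unit norm and is orthogonal in $L^2$ to all polynomials of degree less than $r$.

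Let $\pi_0=1,\pi_1,\ldots,\pi_{r-1}$ be the orthonormal polynomials of $L^2$, and let $\lambda=\max(3,\kappa)$. For $z\in\{0,1\}^L$, put
\[
\eta=\frac{\alpha}{\sqrt{nm}}\sum_kz_k\phi_k,\qquad f=(\sqrt\lambda+\eta,\sqrt\lambda\,\pi_1,\ldots,\sqrt\lambda\,\pi_{r-1}).
\]
The H\"older norm of $\eta$ is at most $c\alpha(m^{4\beta+1}/n)^{1/2}$, and the components of $f$ are orthogonal. So the kernels belong to $\cC_{\beta,r}$ if $c_*$ is large and $\alpha\le1/2$ is small.

Delete the last $r-1$ components of $f$. This can only make $\cE_n$ more informative, since their contribution can be simulated and added to the data. It leaves $\cG_n$ unchanged up to equivalence, since it affects only coordinates that are independent of the rest and free of $z$. Thus $\delta(\cE_n,\cG_n)$ does not increase, and we may assume that $r=1$.

Use Theorem 3 with the basis $(1,\phi_1,\ldots,\phi_L)$, the center $z=0$ and $D\le cL$. Then $\omega\le cm^{10}(\log n)^6/n\to0$. Write $\theta=\theta_1+\theta_2$, where $\theta_1$ is linear and $\theta_2$ is quadratic in $\eta$. We have $\|\theta_2\|_F\le L/\sqrt n$, and $\|\cI\|\le cL$ by Lemma 2. Since $L^3/n\to0$, {\bf G1} allows us to drop $\theta_2$ from both Gaussian shifts.

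With $q=m\lambda$,
\[
\|\theta_1\|_F^2=\frac{nmq}{1+q}\|\eta\|_2^2 .
\]
For the functional data, let $x=(\eta(T_j))_{j\le m}$, and let $y\in\mathbb R^m$ have all entries equal to $\sqrt\lambda$. Then $\Sigma=I+yy^T$, $|y|^2=q$, and the linear part of the perturbation of $\Sigma$ is $xy^T+yx^T$. Hence
\begin{align*}
\langle\theta_1,\cI\theta_1\rangle
&=n\,\E\{(x^T\Sigma^{-1}x)(y^T\Sigma^{-1}y)+(x^T\Sigma^{-1}y)^2\}\\
&=n\,\E\Big\{\frac{q|x|^2}{1+q}-\frac{(q-1)(x^Ty)^2}{(1+q)^2}\Big\}
=(1-\gamma)\|\theta_1\|_F^2,\qquad\gamma=\frac{q-1}{m(q+1)} .
\end{align*}
Here we used $\E|x|^2=m\|\eta\|_2^2$ and $\E(x^Ty)^2=q\|\eta\|_2^2$.

So $\cG_n$ and $\cE_n$ are within $o(1)$ of $\mathcal S(a')$ and $\mathcal S(a)$ respectively, with $a'=\alpha\sqrt{q/(1+q)}$ and $a=a'\sqrt{1-\gamma}$. As $\gamma\ge1/(2m)$, we have $\sqrt L(a'-a)\ge a'/4$. By {\bf G3}, $\delta(\cE_n,\cG_n)$ stays away from zero along the subsequence.

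\section{Proof of Theorem 3}

We treat $\cE_n$. The same proof applies to $\cG_n$ with $B_i=I_M$. We may assume that $\omega$ is below a small constant, so that $M,D\le n$. The plan is to pass to a diffusion whose log-likelihood is exactly quadratic, and then to make its observed information deterministic.

\subsection{Embedding in a diffusion}

Put $b=c_1(1+M/m)\log n$. By Lemma 2 and {\bf M1}, $\mathbb P(\|A_i\|>b)\le n^{-9}$ if $c_1$ is large enough. In \eqref{white}, replace $B_i$ by zero whenever $\|A_i\|>b$. This changes the law of the data by at most $n^{-8}$ in total variation. The modified matrices satisfy $\|A_i\|\le b$ and $\E A_i\preceq I$. Their information operator $\cI'$ satisfies
\[
\|\cI'\|\le b,\qquad \|\cI'-\cI\|\le c_\phi^2M^2n^{-9}.
\]

Let $K_i=B_ihB_i^T$, so that $\|K_i\|_F\le b\|h\|_F\le1/2$. Given the design, we observe $y_i\sim N(0,I+K_i)$. It is equivalent to observe the path $y_i(t)$, $0\le t\le1$, obtained by adding an independent standard Brownian bridge to $ty_i$. This path is Gaussian with covariance $(s\wedge t)I+stK_i$. Comparing covariances shows that it has the law of the solution of
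\[
dy_i(t)=K_i(I+tK_i)^{-1}y_i(t)\,dt+dw_i(t),\qquad y_i(0)=0,
\]
where $w_i$ is a standard Brownian motion.

Let $\mathbb P_\theta$ be the joint law of the design and the paths. Let $\mathbb Q_\theta$ be the law obtained when the drifts are replaced by $K_iy_i(t)$. By Girsanov's theorem,
\begin{equation}\label{KL}
\mathrm{KL}(\mathbb P_\theta,\mathbb Q_\theta)=\frac12\sum_i\E\int_0^1t^3\tr\{K_i^4(I+tK_i)^{-1}\}\,dt\le nb^4\|h\|_F^4\le c\omega .
\end{equation}
The Ornstein--Uhlenbeck laws $\mathbb Q_\theta$ are defined and mutually equivalent for \textit{all} $\theta\in\mathbb S$. Up to time $t$, the likelihood ratio of $\mathbb Q_\theta$ to $\mathbb Q_0$ is
\begin{equation}\label{LR}
\exp\{\langle\theta,S_t\rangle-\tfrac12\langle\theta,\cJ_t\theta\rangle\},\qquad
\langle x,\cJ_tx\rangle=\frac2n\sum_i\int_0^t|B_ixB_i^Ty_i(s)|^2ds ,
\end{equation}
where $S_t$ is an $\mathbb S$-valued stochastic integral.

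\subsection{Concentration of the observed information}

Write $\cJ_1=n^{-1}\sum_i\cX_i$, where the $\cX_i\succeq0$ are i.i.d.\ operators on $\mathbb S$. Under $\mathbb P_\theta$,
\[
\E[\langle x,\cX_ix\rangle\mid B_i]=\tr\{B_ixB_i^T(I+\tfrac23K_i)B_ixB_i^T\}.
\]
Hence $\|\E\cX_i-\cI'\|\le b^2\|h\|_F$ and $\|\E\cX_i\|\le2b$.

Also $\|\cX_i\|\le2b\int_0^1|B_i^Ty_i(t)|^2dt$. Given the design, $B_i^Ty_i(t)$ is centered Gaussian with covariance $\preceq2bI_M$. By Minkowski's inequality, the $L^k$ norm of $\|\cX_i\|$ is at most $cb^2Mk$ for $k\ge1$. Taking $k=\log n$ gives $\E\max_i\|\cX_i\|\le cb^2M\log n$. Now {\bf M2} yields
\[
\E\|\cJ_1-\cI\|\le c\Big\{b^2\sqrt{\frac Dn}+\sqrt{\frac{b^3M\log^2n}n}+\frac{b^2M\log^2n}n+\frac{M^2}{n^9}\Big\}\le\frac{c\sqrt\omega}D .
\]
Put $\epsilon_n=\omega^{1/3}/D$ and $\Omega=\{\|\cJ_1-\cI\|<\epsilon_n\}$. By Markov's inequality, \eqref{KL} and Pinsker's inequality, $\mathbb Q_\theta(\Omega^c)\le c\omega^{1/6}$ on the parameter set.

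\subsection{Stopping and completion}

Let $\cJ^+=\cI+\epsilon_n\Id$. Let $\tau$ be the first time at which $\cJ^+-\cJ_t$ ceases to be positive definite, with $\tau=1$ if there is no such time. Since $\cJ_t$ is continuous and increasing, $\mathcal R=\cJ^+-\cJ_\tau$ is always positive semidefinite. On $\Omega$ we have $\tau=1$ and $\mathcal R\preceq2\epsilon_n\Id$. Stopping all paths at $\tau$ therefore changes the experiment $(\mathbb Q_\theta)$ by at most $c\omega^{1/6}$ in Le Cam distance.

Add to the stopped paths one more observation $V$, with conditional law $N(\mathcal R\theta,\mathcal R)$. One can simulate $V$ approximately by drawing from $N(0,\mathcal R)$. By {\bf G1}, the error in total variation is at most $\mathbb Q_\theta(\Omega^c)+\sqrt{2\epsilon_nD}\le c\omega^{1/6}$.

By \eqref{LR} and optional stopping, the enlarged experiment has likelihood ratio
\[
\exp\{\langle\theta,S_\tau+V\rangle-\tfrac12\langle\theta,\cJ^+\theta\rangle\},\qquad\theta\in\mathbb S .
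\]
Thus $S_\tau+V$ is sufficient. The ratio has mean one under $\theta=0$ for every $\theta\in\mathbb S$, and this identifies the moment generating function of $S_\tau+V$. Its law is therefore $N(0,\cJ^+)$ under $0$, and hence $N(\cJ^+\theta,\cJ^+)$ under $\theta$. So the enlarged experiment is exactly equivalent to $\cN(\cJ^+)$.

Finally, $\Delta(\cN(\cJ^+),\cN(\cI))\le\sqrt{\epsilon_nD}=\omega^{1/6}$ by {\bf G2}. The triangle inequality completes the proof.

\section{Discussion}

Theorems 1 and 2 identify the sampling frequency from which the irregular design can be forgotten. Above it, any result with bounded loss for Gaussian vectors, including an exact minimax constant or a limiting power function, is also a result for functional data. This happens while the eigenfunctions can still be estimated only at nonparametric rates.

Some questions remain open. The restriction $\beta\ge3$ comes from the remainder in Theorem 3 and from the need for the ranges in Sections 4.2 and 4.3 to meet. We have not determined the thresholds for rougher processes. We have taken the mean, the noise variance and the design density as known. Since the threshold in Theorem 1 comes from the diagonal of the kernel, an unknown variance function could change it. Finally, our results compare experiments rather than particular estimators. They do not show that the REML estimator itself attains the efficiency bound described by $\cI$.

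\section*{Appendix A : Properties of the piecewise polynomial basis}

On a dyadic interval of length $2^{-j}$, a polynomial $v$ of degree at most $p$ satisfies $\sup v^2\le c2^j\int v^2g$, the integral being over that interval. So the kernel of $\Pi_j$ is bounded by $c2^j$, and it vanishes unless both arguments lie in the same interval. Consequently $\Pi_j$ is bounded in the supremum norm, uniformly in $j$, and this also holds for $\ell^2$-valued functions. It reproduces local Taylor polynomials, so {\bf A1} gives
\[
\sup_t\E(X-\Pi_jX)^2(t)=\sup_t|f-\Pi_jf|^2(t)\le c2^{-2\beta j}.
\]
For the $M\times M$ matrix of any $C\in\cC_\beta$, and for $j\le J$, we obtain the following.
\begin{itemize}
\item[{\bf S1}] $|\Pi_j\phi(t)|^2\le c2^j$ for all $t$.
\item[{\bf S2}] $\phi(t)^TC\phi(t)\le c$ and $\phi(t)^T\Pi_j^\perp C\Pi_j^\perp\phi(t)\le c2^{-2\beta j}$ for all $t$. By integration, the same bounds hold for $\tr C$ and $\tr(\Pi_j^\perp C\Pi_j^\perp)$. For $j>j_0$ they also hold with $\Psi_j$ in place of $\Pi_j^\perp$.
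\item[{\bf S3}] The matrix $\Gamma^\circ=\Pi_{j_0}C\Pi_{j_0}+m^{-1}I$ commutes with every $\Psi_j$, and $c^{-1}\Gamma^\circ\preceq\Gamma_C\preceq c\Gamma^\circ$.
\end{itemize}
For {\bf S3}, put $C'=\Pi_{j_0}C\Pi_{j_0}$ and $C''=\Pi_{j_0}^\perp C\Pi_{j_0}^\perp$. Then $C\preceq2C'+2C''$ and $C'\preceq2C+2C''$, while $C''\preceq(c/m)I$ by {\bf S2}.

\section*{Appendix B : Proof of Proposition 1}

Put $E=R-I$, $A^+=I+Q^{1/2}EQ^{1/2}$ and $\Lambda=I+P^{1/2}EP^{1/2}$. Then $A^+=P+Q^{1/2}RQ^{1/2}$, and $\Lambda=Q+P^{1/2}RP^{1/2}$ is positive definite.

\head{Lemma 2:} \textit{We have $A=A^+-W$, where $W=Q^{1/2}EP^{1/2}\Lambda^{-1}P^{1/2}EQ^{1/2}\succeq0$. Moreover,
\[
\E A\preceq I,\qquad \|A\|\le\|A^+\|\le\max(1,\|R\|)\le c_\phi M,\qquad\|\cI\|\le c_\phi M,
\]
and $\|A-I\|\le2\|E\|$ whenever $\|E\|\le1/2$.}

\head{Proof:} We use the identities
\[
\Phi\Sigma^{-1}\Phi^T=mR(I+mC_0R)^{-1},\qquad I+mC_0R=Q^{-1}(I+PE),\qquad R=(I+PE)+QE .
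\]
They give
\[
A=Q^{-1/2}R(I+PE)^{-1}Q^{1/2}=I+Q^{1/2}E(I+PE)^{-1}Q^{1/2},
\]
which proves the last claim. Substituting $(I+PE)^{-1}=I-P^{1/2}\Lambda^{-1}P^{1/2}E$ gives $A=A^+-W$. The other claims follow from $\E R=I$, $P+Q=I$, $\tr R\le c_\phi M$ and $\tr(AxAx)\le\|A\|\tr(xAx)$.

\head{Proof of Proposition 1:} Fix $x\in\mathbb S$, and put $y=Q^{1/2}xQ^{1/2}$, so that $\|y\|_F\le\|x\|_F$. The matrix $E$ is an average of $m$ independent copies of the centered matrix $e=\phi(T)\phi(T)^T-I$. Hence
\begin{equation}\label{plus}
\E\tr(A^+xA^+x)=\|x\|_F^2+m^{-1}\E\tr(eyey)=\|x\|_F^2+m^{-1}(\|\dg y\|_2^2-\|y\|_F^2).
\end{equation}
Since $0\preceq A\preceq A^+$, we have $\tr(AxAx)\le\tr(A^+xAx)\le\tr(A^+xA^+x)$. This and \eqref{plus} prove the upper bound.

For the lower bound, note that $\Lambda$ has mean $I$ and is the sum of $m$ independent matrices $m^{-1}(Q+P^{1/2}\phi\phi^TP^{1/2})$, each of norm at most $(1+\rho)/m$. By {\bf M1}, the event $\{\Lambda\succeq I/2\}$ fails with probability at most $Me^{-m/(8+8\rho)}$. On this event $W\preceq2W_1$, where $W_1=Q^{1/2}EPEQ^{1/2}$. Since $\tr(WxWx)\ge0$, we then have
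\[
\tr(AxAx)\ge\tr(A^+xA^+x)-4\tr(A^+xW_1x).
\]
Off the event we use $\tr(AxAx)\ge0$ and $\|A^+\|\le c_\phi M$. As $\tr(A^+xW_1x)\ge0$ always, it follows that
\begin{equation}\label{minus}
\langle x,\cI x\rangle\ge\E\tr(A^+xA^+x)-4\,\E\tr(A^+xW_1x)-c_\phi^2M^3e^{-m/(8+8\rho)}\|x\|_F^2 .
\end{equation}

Now $\E(EPE)=m^{-1}\{\E[(\phi^TP\phi)\phi\phi^T]-P\}\preceq(\rho/m)I$. Only equal indices contribute to a third moment of $E$, so
\[
\E\tr(A^+xW_1x)=\E\tr(xW_1x)+\E\tr(EyEPEy)\le\frac\rho m\|x\|_F^2+\frac1{m^2}\E\tr(eyePey).
\]
Expanding the three factors $e$ gives
\[
\E\tr(eyePey)=\E\big[(\phi^TP\phi)\{(\phi^Ty\phi)^2-|y\phi|^2\}-2(\phi^Ty\phi)(\phi^TyP\phi)\big]+2\tr(yPy).
\]
Because $|P\phi|^2\le\rho$, we have $2|(\phi^Ty\phi)(\phi^TyP\phi)|\le\rho(\phi^Ty\phi)^2+|y\phi|^2$. Hence
\[
\E\tr(eyePey)\le2\rho\|\dg y\|_2^2+3\|x\|_F^2 .
\]
Insert these bounds and \eqref{plus} into \eqref{minus}. The coefficient of $\|\dg y\|_2^2$ is $m^{-1}(1-8\rho/m)\ge0$, and the remaining terms are at least $(1-\epsilon)\|x\|_F^2$.

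\section*{Appendix C : Proof of Proposition 2}

Let $n'=\lfloor n/2\rfloor$. In the two experiments we use, respectively, the unbiased estimators
\[
\widetilde C=\frac1{n'm(m-1)}\sum_{i\le n'}\sum_{j\ne k}Y_{ij}Y_{ik}\phi(T_{ij})\phi(T_{ik})^T,\qquad
\widetilde C=\frac1{n'}\sum_{i\le n'}Z_iZ_i^T-\frac Im .
\]
For all $a,a'\in\mathbb R^M$, both satisfy
\begin{equation}\label{var}
\operatorname{Var}(a^T\widetilde Ca')\le\frac cn\,(a^T\Gamma_Ca)(a'^T\Gamma_Ca').
\end{equation}
For the second estimator this follows from Gaussian fourth moments. For the first, condition on a curve $X=\xi^T\phi$. The variables $Y_j\,a^T\phi(T_j)$ are then i.i.d., with mean $a^T\xi$ and second moment $s_a=\int(1+X^2)(a^T\phi)^2g$. Centering each factor shows that this curve's average over $j\ne k$ has conditional second moment at most
\[
c\{(a^T\xi)^2+s_a/m\}\{(a'^T\xi)^2+s_{a'}/m\}.
\]
By Gaussianity, {\bf S2} and Minkowski's inequality, the first brace has root mean square at most $c\,a^T\Gamma_Ca$. The second is bounded in the same way, and the Cauchy--Schwarz inequality gives \eqref{var}.

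Define
\[
\widehat C=\sum_{j,k\ge j_0:\ 2^{j+k}\le4D_0}\Psi_j\widetilde C\Psi_k .
\]
The block $(j_0,j_0)$ is included, because $m\le n^\beta$. We shall use repeatedly that $nm^2=D_0^{2\beta+1}$.

\head{The first bound.} Put $\|x\|_C=\|\Gamma_C^{-1/2}x\Gamma_C^{-1/2}\|_F$. By {\bf S3}, we may compute this norm up to constants with $\Gamma^\circ$ in place of $\Gamma_C$, and the blocks are then orthogonal. By \eqref{var}, an included block contributes at most $c2^{j+k}/n$ to $\E\|\widehat C-C\|_C^2$. An omitted block with $j\le k$ has $k>j_0$. By {\bf S2}, it contributes at most
\[
c\,\|(\Gamma^\circ)^{-1/2}\Psi_jC^{1/2}\|^2\,\|C^{1/2}\Psi_k(\Gamma^\circ)^{-1/2}\|_F^2\le cm^22^{-2\beta(j+k)} .
\]
For $j=j_0$ we have used here that the first norm is at most $1\le cm2^{-2\beta j_0}$. There are at most $c\ell$ blocks with a given value of $j+k$. Summing gives $n\E\|\widehat C-C\|_C^2\le cD_0\ell$.

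\head{The second bound.} For $j>j_0$, {\bf S1}--{\bf S2} give $\phi^T\Psi_j\Gamma_C\Psi_j\phi\le c2^j/m$. Let $j,k>j_0$. The expectation of $\|\dg(\Psi_j(\widehat C-C)\Psi_k)\|_2$ is at most $c2^{(j+k)/2}/(m\sqrt n)$ for an included block, by \eqref{var}. It is at most $c2^{-\beta(j+k)}$ for an omitted block, by {\bf S2} and the Cauchy--Schwarz inequality. Since $\sum_{j+k=s}2^{(j\wedge k)/2}\le c2^{s/4}$,
\[
\E\,\nu(\widehat C-C)\le c\sum_{2^s\le4D_0}\frac{2^{3s/4}}{m\sqrt n}+c\sum_{2^s>4D_0}2^{(1/4-\beta)s}\le\frac{cD_0^{3/4}}{m\sqrt n}.
\]

\head{The third bound.} Let $j_2$ be the smallest integer with $2^{j_2}\ge D_1$, so that $j_0\le j_2\le J$. Put $\widehat C'=\Pi_{j_2}\widetilde C$. By \eqref{var} and {\bf S2}--{\bf S3},
\[
\E\|\Gamma_C^{-1/2}(\widehat C'-C)\Pi_{j_1}\|_F^2\le c2^{j_2}/n+cm2^{-2\beta j_2}\le cD_1/n .
\]

\head{Choice of the center.} Let $\widehat\Theta$ consist of the $C\in\Theta$ for which
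\[
n\|\widehat C-C\|_C^2\le u^2D_0\ell,\qquad\sqrt n\,\nu(\widehat C-C)\le\frac{uD_0^{3/4}}m,\qquad \|\Gamma_C^{-1/2}(\widehat C'-C)\Pi_{j_1}\|_F\le u\sqrt{\frac{D_1}n} .
\]
By Markov's inequality, $\widehat\Theta$ contains the true parameter with probability at least $1-c/u$. Let $C_0$ be its first element in a fixed ordering of $\Theta$, or a fixed element of $\Theta$ if $\widehat\Theta$ is empty.

Since $D_0\ell/n\to0$, for large $n$ every $C\in\widehat\Theta$ satisfies $\frac12\Gamma_C\preceq\widehat C+m^{-1}I\preceq\frac32\Gamma_C$. Hence $\frac13\Gamma_0\preceq\Gamma_C\preceq3\Gamma_0$, and the norms weighted by $\Gamma_C$ and by $\Gamma_0$ are equivalent. The triangle inequality now gives \eqref{pilot}.

\section*{Appendix D : Gaussian shifts and matrix inequalities}

\begin{itemize}
\item[{\bf G1}] We have $\|N(a,I)-N(a',I)\|_{TV}\le|a-a'|/2$. If $\|x\|,\|y\|\le1/2$, the Kullback--Leibler divergence between $N(0,I+x)$ and $N(0,I+y)$ is at most $c\|x-y\|_F^2$. Pinsker's inequality converts such bounds into bounds in total variation.

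\item[{\bf G2}] Observing $K\theta$ in standard Gaussian noise is equivalent to $\cN(K^*K)$. If $\cJ\preceq\cJ'$, then $\cN(\cJ')$ is equivalent to independent observations from $\cN(\cJ)$ and $\cN(\cJ'-\cJ)$. Hence
\[
\delta(\cN(\cJ'),\cN(\cJ))=0,\qquad \delta(\cN(\cJ),\cN(\cJ'))\le\sup_\theta\langle\theta,(\cJ'-\cJ)\theta\rangle^{1/2}.
\]

\item[{\bf G3}] Let $\mathcal S(a)=\{N(az,I_L):z\in\{0,1\}^L\}$. If $0<a\le a'\le1$, then
\[
\delta(\mathcal S(a),\mathcal S(a'))\ge1-\exp\{-L(a'-a)^2/72\}.
\]
To prove this, give $z$ the uniform prior. Put $p_a=\mathbb P(N(0,1)>a/2)$, so that $p_a-p_{a'}\ge(a'-a)/6$. The coordinates of $z$ are independent given the data. So the number of errors of any estimator of $z$ in $\mathcal S(a)$ is stochastically at least $\mathrm{Bin}(L,p_a)$. In $\mathcal S(a')$, the coordinatewise Bayes rule makes $\mathrm{Bin}(L,p_{a'})$ errors. Take as loss the indicator that the number of errors exceeds a threshold, and optimize the threshold. Since the two binomial laws have a monotone likelihood ratio, the deficiency is at least their total variation distance. This is at least one minus their Hellinger affinity, and the affinity is at most $\{1-(p_a-p_{a'})^2/2\}^L$.

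\item[{\bf M1}] (Matrix Chernoff bounds; Tropp, 2012.) Let $S$ be a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $w$, with $\E S=I$. For $0\le t\le1$,
\[
\mathbb P(\lambda_{\min}(S)\le1-t)\le de^{-t^2/(2w)},\qquad\mathbb P(\lambda_{\max}(S)\ge1+t)\le de^{-t^2/(3w)}.
\]
For $t\ge6$, $\mathbb P(\lambda_{\max}(S)\ge t)\le d\,2^{-t/w}$.

\item[{\bf M2}] Let $\cX_i\succeq0$ be independent $d\times d$ matrices. Put $v=\|\sum\E\cX_i\|$ and $w=\log(2d)\,\E\max_i\|\cX_i\|$. Then
\[
y:=\E\Big\|\sum(\cX_i-\E\cX_i)\Big\|\le c(\sqrt{vw}+w).
\]
The argument is that of Rudelson (1999). A Rademacher sum of fixed symmetric matrices $\cX_i$ has expected norm at most $\{2\log(2d)\|\sum\cX_i^2\|\}^{1/2}$ (Tropp, 2015, Theorem 4.1.1). Also $\|\sum\cX_i^2\|\le\max_i\|\cX_i\|\,\|\sum\cX_i\|$. Symmetrization and the Cauchy--Schwarz inequality give $y\le c\sqrt{w(v+y)}$, which implies the claim.
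\end{itemize}

\section*{Reference}

\begin{enumerate}
\item Brown, L. D., Cai, T. T., Low, M. G. and Zhang, C.-H. (2002): Asymptotic equivalence theory for nonparametric regression with random design. \textit{Annals of Statistics} {\bf 30}, 688--707.
\item Butucea, C., Meister, A. and Rohde, A. (2024): Asymptotic equivalence of locally stationary processes and bivariate Gaussian white noise. arXiv:2410.05751.
\item Cai, T. T. and Yuan, M. (2010): Nonparametric covariance function estimation for functional and longitudinal data. Technical report, University of Pennsylvania.
\item Cai, T. T. and Yuan, M. (2011): Optimal estimation of the mean function based on discretely sampled functional data: phase transition. \textit{Annals of Statistics} {\bf 39}, 2330--2355.
\item F\"ollmer, H. (1985): An entropy approach to the time reversal of diffusion processes. In \textit{Stochastic Differential Systems}, 156--163. Springer.
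\item Golubev, G. K., Nussbaum, M. and Zhou, H. H. (2010): Asymptotic equivalence of spectral density estimation and Gaussian white noise. \textit{Annals of Statistics} {\bf 38}, 181--214.
\item Hall, P., M\"uller, H.-G. and Wang, J.-L. (2006): Properties of principal component methods for functional and longitudinal data analysis. \textit{Annals of Statistics} {\bf 34}, 1493--1517.
\item He, S., Huang, J. Z. and He, K. (2024): Penalized spline estimation of principal components for sparse functional data: rates of convergence. arXiv:2402.05438.
\item Holtz, S. (2018): Asymptotic efficiency for covariance estimation under noise and asynchronicity. arXiv:1809.02360.
\item James, G. M., Hastie, T. J. and Sugar, C. A. (2000): Principal component models for sparse functional data. \textit{Biometrika} {\bf 87}, 587--602.
\item Le Cam, L. (1986): \textit{Asymptotic Methods in Statistical Decision Theory}. Springer.
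\item Liptser, R. S. and Shiryaev, A. N. (2001): \textit{Statistics of Random Processes II}, 2nd edition. Springer.
\item Meister, A. (2011): Asymptotic equivalence of functional linear regression and a white noise inverse problem. \textit{Annals of Statistics} {\bf 39}, 1471--1495.
\item Nussbaum, M. (1996): Asymptotic equivalence of density estimation and Gaussian white noise. \textit{Annals of Statistics} {\bf 24}, 2399--2430.
\item Paul, D. and Peng, J. (2009): Consistency of restricted maximum likelihood estimators of principal components. \textit{Annals of Statistics} {\bf 37}, 1229--1271. arXiv:0805.0465.
\item Rei\ss, M. (2008): Asymptotic equivalence for nonparametric regression with multivariate and random design. \textit{Annals of Statistics} {\bf 36}, 1957--1982.
\item Rei\ss, M. (2011): Asymptotic equivalence for inference on the volatility from noisy observations. \textit{Annals of Statistics} {\bf 39}, 772--802.
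\item Rudelson, M. (1999): Random vectors in the isotropic position. \textit{Journal of Functional Analysis} {\bf 164}, 60--72.
\item Tropp, J. A. (2012): User-friendly tail bounds for sums of random matrices. \textit{Foundations of Computational Mathematics} {\bf 12}, 389--434.
\item Tropp, J. A. (2015): An introduction to matrix concentration inequalities. \textit{Foundations and Trends in Machine Learning} {\bf 8}, 1--230.
\item Yan, S. and Yao, F. (2026): Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.
\item Yao, F., M\"uller, H.-G. and Wang, J.-L. (2005): Functional data analysis for sparse longitudinal data. \textit{Journal of the American Statistical Association} {\bf 100}, 577--590.
\item Zhang, X. and Wang, J.-L. (2016): From sparse to dense functional data and beyond. \textit{Annals of Statistics} {\bf 44}, 2281--2321.
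\item Zhou, H., Wei, D. and Yao, F. (2025): Theory of functional principal component analysis for discretely observed data. \textit{Annals of Statistics} {\bf 53}.
\end{enumerate}

\end{document}
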